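# Merging Chains in the Cyclic Occupancy Problem

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Chains of balls fall at random into consecutive urns on a circle. We prove that merging two chains into one makes the largest load stochastically smaller and the smallest load stochastically larger. This answers a question of Knuth, and it proves the conjecture of Barve, Grove, and Vitter that independent balls are the worst case for randomized striping. The proof folds the circle in half and applies a correlation inequality for integer flows.

In the *cyclic occupancy problem* [7, §5.4.9], $n$ urns stand in a circle and $p$ chains of balls, of lengths $m_1,\ldots,m_p$, fall into them independently. Chain $i$ chooses an urn $X_i$ uniformly at random and puts one ball into each of $X_i,X_i+1,\ldots,X_i+m_i-1$ (mod $n$). Let $L_j$ be the number of balls in urn $j$, let $M_n(m_1,\ldots,m_p)=\max_jL_j$, and let $E_n(m_1,\ldots,m_p)$ be the mean of this maximum. The model describes merge sorting on $n$ parallel disks, when each run is striped across the disks from a random starting point. If $m_i$ consecutive blocks are wanted from run $i$, then $M_n$ parallel reads are needed to fetch them all.

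Barve, Grove, and Vitter [2] introduced the model in their analysis of simple randomized mergesort. They bounded $E_n$ by estimating the tail of a single $L_j$, and they conjectured that
$$E_n(m_1,\ldots,m_p)\le E_n(1,1,\ldots,1),\tag{0.1}$$
where the right side refers to $m=m_1+\cdots+m_p$ independent balls. Knuth [7, exercises 5.4.9–27 and 28] asked whether the sharper inequality
$$E_n(m_1+m_2,m_3,\ldots,m_p)\le E_n(m_1,m_2,m_3,\ldots,m_p)\tag{0.2}$$
always holds. Sanders and Vöcking [9] later found nearly exact tail bounds for the overlap of random arcs, but such estimates do not decide (0.1) or (0.2), and as far as we know both have remained open. The closest exact comparison is due to Huffer and Shepp [4]: the probability that random arcs cover a continuous circle is a Schur-convex function of their lengths. On passing to complementary arcs, this becomes a statement about the single event that the maximum is less than $p$.

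We will prove (0.1) and (0.2), and more generally that
$$\Pr[\,s\le L_j\le t\ \text{ for all } j\,]\tag{0.3}$$
never decreases when two chains are merged, for any $s$ and $t$. The same result holds for arcs on a continuous circle.

The idea is to choose a mirror that carries the second chain to the position just after the first, and to let every other chain choose between its own position and its mirror image. (Reflections are used in a similar way in the two-point symmetrization of Baernstein and Taylor [1].) When the circle is folded along the mirror, these choices become integer flows in a network. The first two chains become edges with a common head, and we will see that such edges are negatively correlated.

Section 1 sets up the mirror, and section 2 constructs the network. Section 3 states the one outside result that we need, an inequality of Klartag and Lehec; section 4 derives the correlation inequality from it. The main theorem follows in section 5.

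Section 6 finds all cases of equality in (0.2). Section 7 shows that no other redistribution of balls between two chains is always helpful; in particular, (0.2) cannot be strengthened to Schur-concavity. Two open questions appear in section 8.

**1. Chains and mirrors.** We treat urns and arcs together. Let $C=\mathbb R/n\mathbb Z$, and identify urn $j$ with the arc $[j,j+1)$. The *chain* $(x,m)$ has start $x$, end $x+m$, and load
$$\lambda_{x,m}(z)=\#\{k\in\mathbb Z: x\le z+kn<x+m\}.$$
In the *discrete model* the lengths are nonnegative integers and the starts are uniform on $\mathbb Z/n\mathbb Z$. In the *continuous model* the lengths are nonnegative reals and the starts are uniform on $C$. In both models the starts are independent, and the total load $L$ is the sum of the loads of the $p$ chains. It is a right-continuous step function on $C$.

A function $\varphi:\mathbb Z\to[0,\infty)$ is *log-concave* if
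$$\varphi(x)\,\varphi(y)\le\varphi\Bigl(\Bigl\lfloor\frac{x+y}2\Bigr\rfloor\Bigr)\,\varphi\Bigl(\Bigl\lceil\frac{x+y}2\Bigr\rceil\Bigr)\qquad\text{for all }x,y.\tag{1.1}$$
The indicator of an interval has this property. The property is preserved by products, by positive powers, and by the substitutions $x\mapsto c\pm x$ for integer $c$.

Fix a log-concave $\varphi$. If $L$ equals $k$ on a set of total length $\ell_k$, put
$$\Phi(L)=\prod_{k:\,\ell_k>0}\varphi(k)^{\ell_k},\qquad W(m_1,\ldots,m_p)={\rm E}\,\Phi(L).\tag{1.2}$$
In the discrete model $\Phi(L)=\prod_j\varphi(L_j)$. In either model, if $\varphi$ is the indicator of an interval, then $W$ is the probability that all values of $L$ lie in that interval.

Now let $p\ge2$ and fix the starts $x_1,\ldots,x_p$. Choose $o\in C$ with
$$2o=(x_1+m_1)+(x_2+m_2).$$
The reflection $z\mapsto2o-z$ exchanges the ends of chains 1 and 2. The *mirror image* of a chain $(x,m)$ is the chain $(\bar x,m)$, where $\bar x=2o-x-m$. Its load at $z$ is $\lambda_{x,m}(2o-z)$, with finitely many exceptions that do not affect $\Phi$. Our choice of $o$ gives
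$$\bar x_2=x_1+m_1,\tag{1.3}$$
so chain 1 and the mirror image of chain 2 together form the chain $(x_1,m_1+m_2)$.

For $\xi\in\{0,1\}^p$, let $L^\xi$ be the total load after the chains with $\xi_i=1$ have been replaced by their mirror images, and let
$$T(\xi_1,\xi_2)=\sum_{\xi_3,\ldots,\xi_p}\Phi(L^\xi).\tag{1.4}$$

For example, take $n=8$ and the four chains $(0,2)$, $(3,3)$, $(1,4)$, $(5,5)$. The first two end at 2 and 6, so we can use $o=0$, and the mirror exchanges urn $j$ with urn $7-j$. Here are the sixteen maximum loads, with the values of $T$ when $\varphi$ is the indicator of $\{0,1,2\}$:
$$\begin{array}{c|cccc|c}
&\xi_3\xi_4=00&01&10&11&T\\ \hline
\xi_1\xi_2=00&3&3&3&2&1\\
01&3&3&2&2&2\\
10&2&2&3&3&2\\
11&2&3&3&3&1
\end{array}$$
The merged position wins, since $T(0,1)>T(0,0)$. Some averaging is essential here. If the last two chains were fixed at $(2,4)$ and $(6,5)$, mirroring chain 2 would raise the maximum from 2 to 3.

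**Lemma 1.** *We have $T(1,1)=T(0,0)$ and $T(1,0)=T(0,1)$. Moreover, if $x_1$ and $x_2$ are fixed and the other starts are random, then*
$$\begin{aligned}{\rm E}\,T(0,0)&=2^{p-2}\,{\rm E}\bigl(\Phi(L)\mid X_1=x_1,\ X_2=x_2\bigr),\\ {\rm E}\,T(0,1)&=2^{p-2}\,W(m_1+m_2,m_3,\ldots,m_p).\end{aligned}\tag{1.5}$$

**Proof.** Complementing every bit of $\xi$ reflects the function $L^\xi$, and reflection does not change $\Phi$. This proves the first assertion.

The point $o$ depends only on the first two chains, and $2o$ is an integer in the discrete model. Hence $x_i\mapsto\bar x_i$ preserves the uniform distribution for each $i\ge3$. For any fixed $\xi_3,\ldots,\xi_p$, the last $p-2$ starts are therefore still independent and uniform after mirroring. This gives the first line of (1.5). The second line follows from (1.3), because rotational symmetry makes the position of the merged chain irrelevant. ∎

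It remains to prove that $T(0,0)\le T(0,1)$ in every configuration.

**2. Folding the circle.** A *network* is a finite directed multigraph, possibly with loops, in which every edge $e$ has a log-concave weight function $w_e$ of finite support. A *flow* $f$ assigns an integer $f_e$ to each edge. Its divergence $\partial f$ is the vector that gives, at each vertex, the total flow out minus the total flow in. For an integer vector $d$ indexed by the vertices, let
$$Z(d)=\sum_{f:\,\partial f=d}\ \prod_ew_e(f_e).\tag{2.1}$$
We write $\delta_v$ for the unit vector at vertex $v$, and $[P]$ for 1 or 0 according as the statement $P$ is true or false.

Let $\|z\|\in[0,n/2]$ be the distance from $z$ to $o$ along the circle, and put
$$a_i=\|x_i\|,\qquad b_i=\|x_i+m_i\|.$$
The ends of the first two chains are mirror images of each other, so $b_1=b_2$. Call this common value $b$.

Suppose that $0<r<n/2$ and that $r$ differs from $a_i$ and $b_i$. As $z$ moves forward from $o-r$ to $o+r$, it passes once through each point with $\|z\|<r$. The load of chain $i$ rises by 1 at its start and falls by 1 at its end, whatever the length of the chain may be. Hence
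$$\lambda_{x_i,m_i}(o+r)-\lambda_{x_i,m_i}(o-r)=[a_i<r]-[b_i<r].\tag{2.2}$$
Mirroring chain $i$ therefore adds $[b_i<r]-[a_i<r]$ to the load at $o+r$, and subtracts the same amount at $o-r$.

Let $0=r_0<r_1<\cdots<r_q=n/2$ be the distinct numbers among $0$, $n/2$, and all the $a_i$ and $b_i$. For $r_{j-1}<r<r_j$, the original total load has a constant value $A_j$ at $o+r$ and a constant value $B_j$ at $o-r$. By (2.2), the corresponding values of $L^\xi$ are $A_j+y_j$ and $B_j-y_j$, where
$$y_j=\sum_{i=1}^p\xi_i\bigl([b_i<r_j]-[a_i<r_j]\bigr).\tag{2.3}$$
Since $|y_j|\le p$, we have
$$\Phi(L^\xi)=\prod_{j=1}^qw_j(y_j),\qquad w_j(y)=\bigl(\varphi(A_j+y)\,\varphi(B_j-y)\bigr)^{r_j-r_{j-1}}\,\bigl[\,|y|\le p\,\bigr].\tag{2.4}$$
Each $w_j$ is log-concave and has finite support.

The *folded network* has vertices $r_0,\ldots,r_q$ and two kinds of edges. For $1\le j\le q$ there is a *path edge* from $r_{j-1}$ to $r_j$, with weight $w_j$. For $3\le i\le p$ there is a *chord* from $a_i$ to $b_i$, whose weight is the indicator of $\{0,1\}$.

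**Lemma 2.** *In the folded network,*
$$T(\xi_1,\xi_2)=Z\bigl(\xi_1(\delta_b-\delta_{a_1})+\xi_2(\delta_b-\delta_{a_2})\bigr).\tag{2.5}$$

**Proof.** Consider a flow with value $\xi_i\in\{0,1\}$ on chord $i$ and arbitrary integers $y_j$ on the path edges, and put $y_0=y_{q+1}=0$. Its divergence is the vector in (2.5) if and only if
$$y_{j+1}-y_j=\sum_{i=1}^p\xi_i\bigl([b_i=r_j]-[a_i=r_j]\bigr)\qquad\text{for }0\le j\le q.$$
The right sides add up to zero, so these equations have exactly one solution, namely (2.3). Each choice of $\xi_3,\ldots,\xi_p$ thus extends to exactly one flow with the required divergence. By (2.4), that flow has weight $\Phi(L^\xi)$. ∎

In the example of section 1 we have $r_j=j$, $A=(2,3,1,2)$, $B=(1,1,2,2)$, and
$$y_1=-\xi_1,\qquad y_2=-\xi_1-\xi_3,\qquad y_3=\xi_2-\xi_3+\xi_4,\qquad y_4=0.$$
The maximum load is at most 2 precisely when $y_2=-1$ and $0\le y_3\le1$. These conditions pick out the six entries equal to 2 in the table.

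**3. Four functions.** We need the discrete Prékopa–Leindler inequality of Klartag and Lehec, in a form that allows zero values.

**Lemma 3.** *Let $F_1,F_2,F_3,F_4:\mathbb Z\to[0,\infty)$ have finite support, and suppose that*
$$F_1(x)\,F_2(y)\le F_3\Bigl(\Bigl\lfloor\frac{x+y}2\Bigr\rfloor\Bigr)\,F_4\Bigl(\Bigl\lceil\frac{x+y}2\Bigr\rceil\Bigr)\qquad\text{for all }x,y.\tag{3.1}$$
*Then*
$$\Bigl(\sum_xF_1(x)\Bigr)\Bigl(\sum_xF_2(x)\Bigr)\le\Bigl(\sum_xF_3(x)\Bigr)\Bigl(\sum_xF_4(x)\Bigr).\tag{3.2}$$

**Proof.** Theorem 1.4 of [6] states that (3.1) implies (3.2) for any four strictly positive functions on $\mathbb Z$. A small perturbation reduces our case to that one.

Let $\rho(x)=2^{-|x|}$, which is log-concave, and choose $K>0$ so that $F_1,F_2\le K\rho$. Given $\epsilon>0$, put $\eta=\sqrt{2K\epsilon+\epsilon^2}$. Writing $x'=\lfloor(x+y)/2\rfloor$ and $y'=\lceil(x+y)/2\rceil$, we have
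$$\begin{aligned}(F_1+\epsilon\rho)(x)\,(F_2+\epsilon\rho)(y)&\le F_1(x)F_2(y)+\eta^2\rho(x)\rho(y)\\&\le F_3(x')F_4(y')+\eta^2\rho(x')\rho(y')\\&\le(F_3+\eta\rho)(x')\,(F_4+\eta\rho)(y').\end{aligned}$$
So (3.2) holds for the four perturbed functions, which are positive and summable. Now let $\epsilon\to0$. ∎

**4. A correlation inequality for flows.** Halikias, Klartag, and Slomka [3] extended the Klartag–Lehec inequality to several dimensions by treating one coordinate at a time. We will do the same with the edges of a network. Rounding the flow on an edge can leave a discrepancy of one unit at a vertex, so we always choose the next edge at that vertex.

**Lemma 4.** *Let $u$ and $v$ be vertices of a network, not necessarily distinct. If the integer vectors $d_1,d_2,d_3,d_4$ satisfy*
$$d_1+d_2=d_3+d_4,\qquad d_3-d_4=\delta_u-\delta_v,\tag{4.1}$$
*then*
$$Z(d_1)\,Z(d_2)\le Z(d_3)\,Z(d_4).\tag{4.2}$$

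**Proof.** We use induction on the number of edges, for all $u$, $v$, and $d_1,\ldots,d_4$ at once. We may assume that the left side of (4.2) is nonzero.

If $u\ne v$, then some edge touches $v$. Otherwise $d_1(v)=d_2(v)=0$, and the integers $d_3(v)$ and $d_4(v)$ would have sum $0$ and difference $-1$, which is impossible.

If $u=v$ and there are no edges, all four vectors are zero and both sides of (4.2) equal 1. If $u=v$ and there is an edge, we may take $u=v$ to be one of its endpoints, because (4.1) is unaffected.

So we can assume that an edge $e$ joins $v$ to some vertex $v'$. We can also assume that $e$ is directed from $v$ to $v'$, since reversing an edge and replacing $w_e(x)$ by $w_e(-x)$ leaves $Z$ unchanged. Put $\beta=\delta_v-\delta_{v'}$, and let $Z'$ be the sum (2.1) for the network without $e$. Then
$$Z(d_i)=\sum_xF_i(x),\qquad\text{where }F_i(x)=w_e(x)\,Z'(d_i-x\beta).$$

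Take any integers $z_1$ and $z_2$, and let
$$z_3=\Bigl\lfloor\frac{z_1+z_2}2\Bigr\rfloor,\qquad z_4=\Bigl\lceil\frac{z_1+z_2}2\Bigr\rceil,\qquad d_i'=d_i-z_i\beta.$$
Then $d_1'+d_2'=d_3'+d_4'$, and
$$d_3'-d_4'=\delta_u-\delta_v+(z_4-z_3)\beta=\begin{cases}\delta_u-\delta_v,&\text{if }z_1+z_2\text{ is even};\\ \delta_u-\delta_{v'},&\text{if }z_1+z_2\text{ is odd}.\end{cases}$$
In both cases the induction hypothesis gives $Z'(d_1')Z'(d_2')\le Z'(d_3')Z'(d_4')$. Log-concavity gives $w_e(z_1)w_e(z_2)\le w_e(z_3)w_e(z_4)$. The product of these two inequalities is (3.1), so Lemma 3 yields (4.2). ∎

When $u=v$, the lemma says that $Z$ is log-concave at midpoints. Leake and Mohammadi Yekta [8] proved this by another method, for weights that are geometric on an interval, in the wider setting of unimodular systems. Our application needs $u\ne v$ as well. Inequalities of that kind were obtained by Kahn and Neiman [5] for competing urns and graph orientations. Those models correspond to networks in which the edges with more than two possible values all meet at one vertex, whereas in the folded network such edges form a path.

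**5. Merging two chains.** We can now compare the separated and merged positions.

**Lemma 5.** *For all $x_1,\ldots,x_p$ we have $T(0,0)\le T(0,1)$.*

**Proof.** Let $d_{\xi_1\xi_2}$ be the vector that appears in (2.5). Then
$$d_{00}+d_{11}=d_{01}+d_{10},\qquad d_{01}-d_{10}=\delta_{a_1}-\delta_{a_2}.$$
(The term $\delta_b$ cancels in the second equation because $b_1=b_2$.) Lemmas 2 and 4 give
$$T(0,0)\,T(1,1)\le T(0,1)\,T(1,0).$$
By Lemma 1, this says that $T(0,0)^2\le T(0,1)^2$. ∎

**Theorem 1.** *In both the discrete and the continuous model, for every log-concave $\varphi$ and all starts $x_1,x_2$,*
$${\rm E}\bigl(\Phi(L)\mid X_1=x_1,\ X_2=x_2\bigr)\le W(m_1+m_2,m_3,\ldots,m_p).\tag{5.1}$$
*Consequently*
$$W(m_1,m_2,m_3,\ldots,m_p)\le W(m_1+m_2,m_3,\ldots,m_p).\tag{5.2}$$

**Proof.** Averaging Lemma 5 over $x_3,\ldots,x_p$ gives (5.1), by (1.5). Averaging (5.1) over $x_1$ and $x_2$ gives (5.2). ∎

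**Corollary.** *The probability (0.3) never decreases when two chains are merged. In particular, merging makes the largest load stochastically smaller and the smallest load stochastically larger, and both (0.1) and (0.2) are true. For integers $0\le s\le t$ and $m=m_1+\cdots+m_p$,*
$$\Pr[\,s\le L_j\le t\ \text{ for all }j\,]\ \ge\ \frac{m!}{n^m}\,[z^m]\Bigl(\sum_{k=s}^t\frac{z^k}{k!}\Bigr)^{n},\tag{5.3}$$
*where $[z^m]$ extracts the coefficient of $z^m$.*

**Proof.** Let $\varphi$ be the indicator of the interval from $s$ to $t$ in (5.2). The one-sided intervals give the two stochastic comparisons, and (0.2) follows because
$$E_n=\sum_{t\ge0}\Pr[M_n>t].\tag{5.4}$$
Any list of chains can be built from $m$ single balls by repeated merging. This proves (0.1). It also proves (5.3), whose right side is the probability (0.3) for $m$ independent balls. ∎

Thus every upper tail bound for the classical maximum occupancy holds without loss for chains of arbitrary lengths. In the continuous model, Theorem 1 shows that merging two arcs never decreases the probability that every point is covered at least $k$ times. The case $k=1$ also follows from [4].

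**6. Equality.** From now on we use the discrete model. Adding $n$ to a length adds 1 to every load, so the difference between the two sides of (0.2) depends only on the lengths modulo $n$. A chain of length 0 can be dropped, and merging with it changes nothing. We may therefore assume that $0<m_i<n$ for all $i$.

**Theorem 2.** *Let $p\ge2$ and $0<m_i<n$ for all $i$. Equality holds in (0.2) if and only if $\sum_{i=1}^p(n-m_i)<n$.*

**Proof.** Let $M$ and $M'$ be the maximum loads before and after merging. By (5.4) and the corollary, (0.2) is strict whenever
$$\Pr[M<p]<\Pr[M'<p].\tag{6.1}$$
Chain $i$ misses $c_i=n-m_i$ consecutive urns, which we call its *hole*. Put $c=c_1+c_2$.

If $c\ge n$, the merged chain has length at most $n$, so $M'<p$ always. On the other hand $M=p$ when all chains start at the same urn. Hence (6.1) holds.

Now let $c<n$. The merged chain puts two balls into every urn, except for a hole of $c$ consecutive urns that receive one ball each. Both $M$ and $M'$ are at most $p$, and each is less than $p$ exactly when the corresponding holes cover the circle. If $\sum c_i<n$, then $M=M'=p$ always, and equality holds.

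Suppose finally that $c<n\le\sum c_i$. Place the first two chains so that their holes are $\{1,\ldots,c_1\}$ and $\{c_1,\ldots,c-1\}$, and compare this position with the merged hole $\{1,\ldots,c\}$. Any placement of the other holes that completes a cover in the first case also does so in the second.

Some placement succeeds only in the second case. Lay the other holes end to end, beginning at urn $c+1$, and slide back any hole that would extend beyond urn $c+n-1$. This is possible because each $c_i\le n-1$. These holes avoid urn $c$, and they cover $c+1,\ldots,n$ because $c_3+\cdots+c_p\ge n-c$.

So when $\varphi(k)=[k<p]$, inequality (5.1) is strict for at least one pair $(x_1,x_2)$. It holds for all other pairs, and (6.1) follows. ∎

**7. Other redistributions.** The theorem of Huffer and Shepp suggests that it might always help to move balls from a shorter chain to a longer one. In fact no two proper divisions of the same total are comparable, once $n\ge8$.

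**Theorem 3.** *Let $n\ge8$, and let $a,b,a',b'$ be integers strictly between $0$ and $n$, with $a+b=a'+b'$ and $\{a,b\}\ne\{a',b'\}$. Then*
$$\Pr[M_n(a',b',n-a,n-b)\le2]<\Pr[M_n(a,b,n-a,n-b)\le2].$$

**Proof.** Both lists have total length $2n$, so the maximum is at most 2 exactly when the load is constant. The difference $L_j-L_{j-1}$ is the number of chains that start at $j$ minus the number that end there. Hence the load is constant if and only if some permutation $\pi$ of $\{1,2,3,4\}$ satisfies
$$X_{\pi(i)}\equiv X_i+m_i\pmod n\qquad\text{for all }i.\tag{7.1}$$
These congruences are solvable precisely when the lengths on each cycle of $\pi$ add up to a multiple of $n$. They then have $n^k$ solutions, where $k$ is the number of cycles. No single length is a multiple of $n$, so $\pi$ must be one of the six 4-cycles or one of the three pairings.

If $a+b\ne n$, the unprimed list has $n^2$ solutions from the pairing $(13)(24)$. No two lengths in the primed list add up to a multiple of $n$, so that list has at most $6n<n^2$ solutions.

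If $a+b=n$, the unprimed list admits both $(13)(24)$ and $(12)(34)$. These pairings share $n$ solutions, so they give $2n^2-n$ in all. The primed list admits only $(12)(34)$ and the 4-cycles, and it has at most $n^2+6n<2n^2-n$ solutions. ∎

Interchanging the primed and unprimed pairs gives a list of further chains for which the comparison goes the other way.

Schur-concavity fails for the mean as well. Take $n=6$, with lengths $(3,3,3,3)$ or $(4,2,3,3)$. If $N_k$ of the $6^4$ placements have maximum load $k$, then $E_6=3+(N_4-N_2)/6^4$.

In both cases the urns common to all four chains are consecutive. Counting placements by the first such urn gives $N_4=6\bigl(\prod m_i-\prod(m_i-1)\bigr)$.

We obtain $N_2$ from (7.1). For $(3,3,3,3)$ each pairing has 36 solutions, any two pairings share 6, no solution belongs to all three, and the 4-cycles add nothing new. For $(4,2,3,3)$ the pairing $(12)(34)$ has 36 solutions, and the only new ones come from $(1324)$ and $(1423)$, which add 6 each. Thus
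$$\begin{array}{c|ccc}
\text{lengths}&N_2&N_4&E_6\\ \hline
(3,3,3,3)&90&390&349/108\\
(4,2,3,3)&48&360&350/108
\end{array}$$
So equal lengths need not maximize $E_n$ when $p$ and $m$ are given. Since $N_2$ also counts the placements that cover every urn twice, the probability of double coverage is not Schur-convex on the discrete circle.

**8. Beyond the circle?** The last example leaves open which lengths do maximize $E_n$ for given $p$ and $m$. By Theorem 3, stochastic comparisons between two chains at a time will not settle this.

One can also throw rectangles onto a torus, and ask whether it always helps to merge two rectangles of the same height. Lemma 1 carries over with a mirror in one coordinate. Lemma 2 does not carry over directly, because mirroring a rectangle changes the loads in several rows at once, and those changes no longer form a flow along a single path. We do not know whether (0.2) remains true in that setting.
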